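# Irreducible multi-component mKdV systems with higher symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible systems $U_t=U_{xxx}+3UU_{xx}+3B(U,U_x,U)$ that have a higher symmetry. The number of components, the bilinear product and the order of the symmetry are arbitrary. The product is always a Lie bracket. Besides the nonlinear systems given by simple triple Jordan systems and simple Lie–Jordan algebras, there is exactly one more series. It answers a question of Shestakov and Sokolov.

## 1. Introduction

The symmetry approach [1] tests an evolution system for integrability by asking whether it commutes with a flow of another order. For polynomial systems with many components, the answer is a set of identities for the operations formed by the coefficients. In this way Svinolupov related multi-component KdV equations to Jordan algebras [2]. He also observed [3] that the mKdV system
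$$W_t=W_3+6F(W,W,W_1)\tag{1}$$
has higher symmetries if $F$ is a triple Jordan system. This means that $F(x,y,z)=F(z,y,x)$ and
$$F(a,b,F(x,y,z))=F(F(a,b,x),y,z)-F(x,F(b,a,y),z)+F(x,y,F(a,b,z)).\tag{2}$$
A numerical subscript on an unknown function counts its $x$-derivatives.

Shestakov and Sokolov [4] proved that (1) has a fifth order symmetry, and turned to the wider class
$$U_t=K:=U_3+3UU_2+3B(U,U_1,U).\tag{3}$$
Here $U$ takes values in a finite-dimensional complex space $V$ with a bilinear product $xy$ and a trilinear operation $B(x,y,z)=B(z,y,x)$. Their main theorem assumes $xy=-yx$ and gives identities equivalent to the existence of a symmetry of order five. Lie–Jordan algebras [5] satisfy these identities, and [4] describes the simple ones. That paper ends by asking whether there are other simple solutions whose product is a Lie bracket. It also leaves open symmetries of other orders, products that are not skew-symmetric, and the existence of simple solutions with a non-Lie product.

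Related classifications concern scalar–vector systems [6], octonion equations with Lax pairs [7] and two-component systems [8]. Here we settle all of the above questions for irreducible systems (3).

A *symmetry of order $m$* is a polynomial flow $U_\tau=U_m+(\text{nonlinear terms})$ that commutes with (3). We call it *higher* if $m\ge2$ and $m\ne3$.

**Theorem 1.** *If (3) has one higher symmetry, then it has symmetries of all odd orders, and they commute.*

Put $L_xy=xy$ and $x\circ y=\frac12(xy+yx)$, and define
$$F(x,y,z)=\tfrac12\big(B(y,x,z)+B(y,z,x)-B(x,y,z)-(xy)z-(zy)x\big)-y(x\circ z).\tag{4}$$
The operation $B$ is recovered from $F$ by
$$B(x,z,x)=2F(x,x,z)+x(xz)+2\,x\circ(zx)+(xx)z.\tag{5}$$

**Theorem 2.** *If (3) has a higher symmetry, then:*

*(i) $(x\circ y)z=0$;*

*(ii) $F$ is a triple Jordan system;*

*(iii) every $L_x$ is a derivation of $F$;*

*(iv) the following identity holds:*
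$$2L_{B(x,y,x)-B(x,x,y)}=3[L_x,L_{xy}]-[L_x,[L_x,L_y]].\tag{6}$$

*For a skew-symmetric product these conditions are also sufficient, and a gauge transformation then takes (3) to (1).*

For order five, (i) is stated without proof in [4]. For order five and a skew-symmetric product, the criterion is a form of the main theorem of [4], with (6) in place of its last identity.

An *ideal* is a subspace of $V$ that is an ideal for both operations. The system is *irreducible* if $0$ and $V$ are the only ideals, that is, if no linear change of variables makes it block-triangular. Our main result is the following.

**Theorem 3.** *An irreducible system (3) has a higher symmetry if and only if a linear change of variables takes it to one of the following:*

1. *the scalar equation $u_t=u_{xxx}$;*
2. *system (1) for a simple triple Jordan system;*
3. *the matrix equation*
$$\mathbf U_t=\mathbf U_3+3[\mathbf U,\mathbf U_2]-6\,\mathbf U\mathbf U_1\mathbf U\tag{7}$$
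*on $\mathfrak{gl}_n$ $(n\ge2)$, $\mathfrak{so}_n$ $(n\ge3)$ or $\mathfrak{sp}_{2n}$ $(n\ge1)$;*
4. *the following system for $u\in\mathbb C^3$ and $v\in\mathbb C^q$, $q\ge2$, with the standard bilinear scalar products:*
$$\begin{aligned}
u_t&=u_{xxx}+3\,u\times u_{xx}+\tfrac32\big((v,v)-(u,u)\big)u_x+3\big((u,u_x)+(v,v_x)\big)u,\\
v_t&=v_{xxx}+\tfrac32\big((u,u)+(v,v)\big)v_x+3(u,u_x)\,v.
\end{aligned}\tag{8}$$

Items 2 and 3 appear in [4]. The series (8) seems to be new. Its product is a Lie bracket but it is not a Lie–Jordan algebra, so the answer to the question in [4] is yes.

Section 2 proves Theorem 1 by the symbolic method and divisibility argument of Sanders and Wang [9]. Section 3 proves Theorem 2. It uses formal symmetries [1] and the vanishing of resonant amplitudes, an idea of Zakharov and Schulman [10]. The Jordan identity arises in the limit that leads to nonlinear Schrödinger systems, where its role was found by Svinolupov [11]. The gauge transformation extends the known one between the two matrix mKdV equations [12, 13]. Section 4 proves Theorem 3.

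## 2. Symmetries of arbitrary order

### 2.1. Symbols

Let $D$ be the total derivative, $P_*$ the Fréchet derivative of $P$, and $[P,Q]=P_*(Q)-Q_*(P)$. Write $P^{[k]}$ for the part of $P$ of degree $k$ in $U,U_1,\dots$

Take a finite family $I$ of vectors $a\in V$, each with its own variable $\xi_a$, called its frequency. Put $U=\sum a\,e_a$, where $De_a=\xi_ae_a$. The *symbol* $P_I$ is the coefficient of $\prod e_a$ in $P(U)$. The symbols with $|I|=k$ determine $P^{[k]}$. For (3) they are
$$\begin{aligned}K^{[2]}(a,b)&=3(\xi_b^2\,ab+\xi_a^2\,ba),\\ K^{[3]}(a,b,c)&=6\big(\xi_aB(b,a,c)+\xi_bB(a,b,c)+\xi_cB(a,c,b)\big).\end{aligned}\tag{9}$$
Put $\xi_I=\sum_{a\in I}\xi_a$ and $\omega_n(I)=\xi_I^n-\sum_{a\in I}\xi_a^n$. Then $[U_n,P]_I=\omega_n(I)P_I$. For two and three variables,
$$\omega_3=3\xi_a\xi_b(\xi_a+\xi_b),\qquad \omega_3=3(\xi_a+\xi_b)(\xi_a+\xi_c)(\xi_b+\xi_c).$$

Brackets and substitutions only replace frequencies by sums over disjoint subfamilies. They therefore make sense for formal series with rational symbols. There is a unique such series $U=\Phi(u)=u+\dots$ that takes $u_t=u_3$ to (3). It is given by
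$$\omega_3(I)\Phi_I=-A_I,\qquad A_I=\sum K^{[2]}(\Phi_{J},\Phi_{J'})+\sum K^{[3]}(\Phi_{J},\Phi_{J'},\Phi_{J''}).\tag{10}$$
The sums run over unordered partitions of $I$, the vector $\Phi_J$ has frequency $\xi_J$, and $\Phi_a=a$. In particular,
$$\Phi_{ab}=-\frac{ab}{\xi_a}-\frac{ba}{\xi_b}+\frac{2\,a\circ b}{\xi_a+\xi_b}.\tag{11}$$

Let $G_n$ be the image under $\Phi$ of the flow $u_\tau=u_n$. The $G_n$ commute, and $G_3=K$. Since $\omega_3\neq0$ for $|I|\ge2$, the series $G_n$ is the only one of the form $U_n+(\text{nonlinear terms})$ that commutes with $K$. The symbol of $G_n^{[k]}$ is homogeneous of degree $n+1-k$. Hence (3) has a symmetry of order $n$ exactly when all symbols of $G_n$ are polynomials.

### 2.2. From one symmetry to the hierarchy

**Lemma 2.1.** *Let $m\ge2$, $m\ne3$. In $k\ge4$ variables, $\omega_3$ is irreducible and coprime to $\omega_m$. For even $m$ they are also coprime in three variables.*

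*Proof.* For $k=4$, a singular point of $\omega_3=0$ has $\xi_a=\pm\xi_I$ for all $a$. Four signs cannot add up to $1$, so the projective surface is smooth and hence irreducible. The case $k>4$ follows by setting the extra variables to zero.

For even $m$, the value of $\omega_m$ at $(1,-1,0,\dots)$ is $-2$, while $\omega_3=0$ there. By symmetry this also covers all three factors for $k=3$. For odd $m\ge5$, at $(7,8,-1,-5,0,\dots)$ we have $\omega_3=0$ and $\omega_m=9^m+5^m+1-7^m-8^m>0$. ∎

**Lemma 2.2.** *Let $n\ge5$ be odd. Then $G_n^{[2]}$ is polynomial, and $G_n^{[3]}$ is polynomial if and only if $(x\circ y)z=0$.*

*Proof.* In two variables, $\theta=\omega_n/\omega_3$ is a polynomial, and $G_n^{[2]}=\theta K^{[2]}$. In degree three, $[K,G_n]=0$ reads
$$\omega_3G_n^{[3]}=\omega_nK^{[3]}+\sum\big(\theta(\xi_a+\xi_b,\xi_c)-\theta(\xi_a,\xi_b)\big)K^{[2]}(K^{[2]}(a,b),c).$$
The sum is over the three choices of a pair. Set $\xi_b=-\xi_a$. Then $\omega_n=0$, and two terms of the sum vanish because $\theta(\xi+\eta,-\xi)=\theta(\xi,\eta)$. Since $\theta(0,\xi)=\theta(\xi,-\xi)=\frac n3\xi^{n-3}$, the right side equals
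$$6n\,\xi_a^2\xi_c^2\,(\xi_c^{n-3}-\xi_a^{n-3})\,(a\circ b)c.$$
It is therefore divisible by $\omega_3$ exactly when $(a\circ b)c=0$. ∎

*Proof of Theorem 1.* Let $G_m$ be a higher symmetry and let $n\ge5$ be odd. Suppose that the terms of $G_n$ of degree less than $k$ are polynomial. Then $[K,G_n]=[G_m,G_n]=0$ shows that $\omega_3G_n^{[k]}$ and $\omega_mG_n^{[k]}$ are polynomial. By Lemma 2.1, so is $G_n^{[k]}$ if $k\ge4$, or if $k=3$ and $m$ is even. Lemma 2.2 covers $k=2$. It also covers $k=3$ for odd $m$, when applied first to $m$ and then to $n$. ∎

Lemma 2.2 now gives part (i) of Theorem 2.

**Lemma 2.3.** *Suppose that (3) has a higher symmetry and $|I|\ge4$. Then $A_I=0$ at every point of the cubic $\omega_3(I)=0$ where all $\xi_a$ and $\xi_a+\xi_b$ are nonzero.*

*Proof.* The series $\Phi$ also satisfies the analogue of (10) with $\omega_5$ and the polynomial $G_5$. By induction, the denominator of $\Phi_I$ is a product of factors $\xi_a$ and $\xi_a+\xi_b$. For $|I|\le3$ this follows from the form of $\omega_3$, and for larger $I$ from Lemma 2.1. Now use $A_I=-\omega_3\Phi_I$. ∎

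## 3. Identities for the two operations

In Sections 3.1 and 3.2 the system has a higher symmetry, and hence one of order five. Let $S$ be the span of all $x\circ y$. By (i),
$$SV=0,\qquad VS\subset S.$$

### 3.1. Formal symmetry and fourth degree identities

Define a symmetric bilinear map $h$ with values in $\operatorname{End}V$ by $h(x,x)z=B(x,z,x)-x(xz)$.

**Lemma 3.1.** *Identity (6) holds, and*
$$[L_x,h(y,y)]-2h(y,xy)=2h(x,yy).\tag{12}$$

*Proof.* Put $\nabla=D+L_U$. Then
$$K_*=\nabla^3+3p\nabla+p_0,\qquad p=h(U,U)-[\nabla,L_U].$$
Consider the derivation $\partial=D_t-\operatorname{ad}K_*$ of formal pseudo-differential operators. Linearizing $[K,G_5]=0$ gives $\partial (G_5)_*=D_\tau K_*$, which has order at most $2$. The monic fifth root $\mathcal L$ of $(G_5)_*$ therefore satisfies $\operatorname{ord}\partial\mathcal L\le-2$. Hence $\operatorname{ord}\partial\mathcal L^3\le0$.

Write $\mathcal L^3=K_*+X$. If $X$ had leading term $X_r\nabla^r$ with $r=1$ or $2$, then $[\nabla,X_r]=0$. By homogeneity $X_r$ has no constant term, and its part of lowest degree is killed by $D$. So $X_r=0$, and $X=\Omega+s\nabla^{-1}+\dots$ The coefficient of $\nabla^2$ in $\partial\mathcal L^3$ gives
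$$D_tL_U=[\nabla,\Omega].\tag{13}$$
Thus $\nabla_t=D_t+\operatorname{ad}\Omega$ annihilates the operator $\nabla$. The coefficient of $\nabla$ then gives $\nabla_tp=[\nabla,s]$. Consequently $\nabla_t\,h(U,U)=[\nabla,Y]$, where $Y=s+\nabla_tL_U$.

In degrees one and two, (13) and (i) give the first three terms of
$$\Omega=L_{U_2}+3L_{UU_1}-[L_U,L_{U_1}]+L_{B(U,U,U)}.\tag{14}$$
In degree three, (13) reads $3L_{B(U,U_1,U)}-[L_U,\Omega^{[2]}]=D\Omega^{[3]}$, where $\Omega^{[3]}$ is a cubic form in $U$. Setting $U_1=U$ gives the last term of (14). With this term, the equation becomes (6).

The equation for $Y$ gives $Y^{[2]}=2h(U,U_2)-h(U_1,U_1)$ and
$$6h(U,UU_2)+[L_{U_2},h(U,U)]-2[L_U,h(U,U_2)]+[L_U,h(U_1,U_1)]=DY^{[3]}.$$
Write $Y^{[3]}=f(U,U;U_1)$, with $f$ symmetric in its first two arguments. Then
$$f(x,x;z)=6h(x,xz)+[L_z,h(x,x)]-2[L_x,h(x,z)],\qquad 2f(x,y;y)=[L_x,h(y,y)].$$
Polarizing the first equality gives $2f(x,y;y)=6h(x,yy)+6h(y,xy)-2[L_x,h(y,y)]$. Comparison with the second gives (12). ∎

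### 3.2. Resonances and the triple Jordan system

We let the frequencies depend analytically on a small parameter $\varepsilon$. The notation $\varepsilon^{-k}S+O(\varepsilon^{1-k})$ means a pole of order at most $k$ whose coefficient at $\varepsilon^{-k}$ lies in $S$.

First suppose that $\xi_x,\xi_z=\pm1+O(\varepsilon)$ and $\xi_y=\mp1+O(\varepsilon)$. Then
$$A_{xyz}=\pm12F(x,y,z)+O(\varepsilon).\tag{15}$$
Indeed, for the upper signs, (9), (11) and (i) give the limits
$$K^{[3]}(x,y,z)\to6\big(B(y,x,z)+B(y,z,x)-B(x,y,z)\big),$$
$$K^{[2]}(\Phi_{xz},y)\to-12\,y(x\circ z),\qquad K^{[2]}(\Phi_{xy},z)\to-6(xy)z,\qquad K^{[2]}(\Phi_{zy},x)\to-6(zy)x.$$
Their sum is $12F$ by (4). The lower signs follow because $A_{xyz}$ is odd in the frequencies.

We apply Lemma 2.3 along two families of points on $\omega_3(I)=0$. In each family certain subsets of $I$ are called *blocks*.

**Family 1.** Here $I=\{w,x,y,z\}$, with $\xi_x=\xi_z=1+\varepsilon$ and $\xi_y=-1$. The equation $\omega_3(I)=0$ has a root $\xi_w=-2\varepsilon^2+O(\varepsilon^3)$. The blocks are the three pairs containing $w$.

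**Family 2.** Here $I=\{x_1,x_2,x_3,y_1,y_2\}$, with $\xi_{x_i}=1+\varepsilon\alpha_i$ and $\xi_{y_j}=-1-\varepsilon\beta_j$. Define $\beta_3$ by $\sum\alpha_i=\sum\beta_i$. The equation of the cubic is
$$\sum(\alpha_i^2-\beta_i^2)+\tfrac\varepsilon3\sum(\alpha_i^3-\beta_i^3)=0.$$
Start from any solution at $\varepsilon=0$ with $\alpha_i\ne\beta_j$ for all $i,j\le3$. By the implicit function theorem it extends to small $\varepsilon$ by varying $\alpha_1$. The blocks are the triples other than $\{x_1,x_2,x_3\}$.

By (10), (11) and (15), every block $T$ satisfies
$$\xi_T=\pm1+O(\varepsilon),\qquad\omega_3(T)=O(\varepsilon^2),\qquad\Phi_T=O(\varepsilon^{-2}).$$
For $J\supset T$, let $J/T$ be the family in which $T$ is replaced by the single vector $\Phi_T$ with frequency $\xi_T$. Formula (15), with the upper signs, applies to each $I/T$.

**Lemma 3.2.** *In Family 1,*
$$A_I=3w\Phi_{xyz}+\sum_TA_{I/T}+O(\varepsilon^{-1}).$$
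*In Family 2, if $B(S,V,S)=0$ and $B(S,V,V)\subset S$, then*
$$A_I=\sum_TA_{I/T}+O(\varepsilon^{-1}).$$

*Proof.* Call a pair *slow* if its frequencies tend to $1$ and $-1$. For a slow pair, $\Phi_{ab}\in\varepsilon^{-1}S+O(1)$, so $L_{\Phi_{ab}}$ is bounded. In (9), this vector has a coefficient $O(\varepsilon^2)$ as a right factor, and a coefficient $O(\varepsilon)$ as the middle argument of $B$. For the other pairs that are not blocks, and for $\{x_1,x_2,x_3\}$, the value of $\Phi$ is bounded.

The terms of (10) in which one part is a block occur unchanged in $\sum A_{I/T}$. Set aside the terms $K^{[2]}(\Phi_J,c)$, where $J=I\setminus\{c\}$ and $c\ne w$. The remaining terms are as follows.

* In Family 1 they are $K^{[2]}(w,\Phi_{xyz})=3w\Phi_{xyz}+O(\varepsilon^{-1})$ and the terms $K^{[3]}(w,\Phi_{ab},c)=O(\varepsilon^{-1})$.
* In Family 2 they are the bounded terms containing $\Phi_{x_1x_2x_3}$ and the terms $K^{[3]}(\Phi_{ab},\Phi_{cd},e)$. The coefficient of $\varepsilon^{-2}$ in the latter lies in $B(S,V,S)=0$.

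It remains to show that each $\Phi_J$ set aside can be replaced by $\sum_{T\subset J}\Phi_{J/T}$. We have
$$A_J=\sum_{T\subset J}A_{J/T}+\rho,\qquad \rho\in\varepsilon^{-1}S+O(1).$$
Indeed, the only unbounded terms of $\rho$ are the terms $K^{[3]}(\Phi_{ab},\cdot,\cdot)$ for slow pairs in Family 2, and their singular parts lie in $B(S,V,V)$. Also
$$\omega_3(J)=\omega_3(J/T)+O(\varepsilon^2),\qquad \omega_3(J/T)=\pm3\xi_J\,(1+O(\varepsilon)).$$

If $\xi_J\to2$, it follows that $\Phi_J-\sum\Phi_{J/T}=O(\varepsilon^{-1})$. Otherwise $\xi_J$ has exact order $\varepsilon$, and (11) gives $\Phi_{J/T}\in\varepsilon^{-3}S+O(\varepsilon^{-2})$. The difference then lies in $\varepsilon^{-2}S+O(\varepsilon^{-1})$, and as a right factor it has the coefficient $\xi_J^2$. In both cases it contributes $O(\varepsilon^{-1})$ to $K^{[2]}(\cdot,c)$. ∎

*Proof of (iii).* In Family 1, up to $O(\varepsilon^{-1})$, we have $\Phi_{wa}=wa/(2\varepsilon^2)$ and $\Phi_{xyz}=-2F(x,y,z)/\varepsilon^2$. The coefficient of $\varepsilon^{-2}$ in $A_I=0$ is therefore
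$$6\big(F(wx,y,z)+F(x,wy,z)+F(x,y,wz)-wF(x,y,z)\big)=0.\qquad∎$$

Put $F_{x,y}=F(x,y,\cdot)$, and define the trace form $\langle x,y\rangle=\operatorname{tr}(F_{x,y}+F_{y,x})$.

**Lemma 3.3.** *We have $B(S,V,S)=0$, $B(S,V,V)\subset S$ and $\langle S,V\rangle=0$.*

*Proof.* For $s\in S$ we have $h(x,s)z=B(x,z,s)$. Taking $x\in S$ in (12) gives the first claim.

By (5),
$$h(y,y)z=2F(y,y,z)+2\,y\circ(zy).$$
Apply (12) to $z$. On the left, the terms with $F$ cancel by (iii), and the others lie in $S$. This gives the second claim.

The map $z\mapsto y\circ(zy)$ sends $V$ into $S$ and kills $S$, so its trace is zero. Hence $\operatorname{tr}h(x,y)=\langle x,y\rangle$. Derivations of $F$ are skew for this form, so the trace of (12) gives $\langle x,yy\rangle=0$. ∎

*Proof of (ii).* Lemma 3.3 allows us to use Family 2. By (10) and (15), a block consisting of $a,b,c$, where $b$ has the opposite sign to $a$ and $c$, has
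$$\Phi_T=-\frac{2F(a,b,c)}{(\xi_a+\xi_b)(\xi_c+\xi_b)}+O(\varepsilon^{-1}).$$
The coefficient of $\varepsilon^{-2}$ in $A_I=0$ now gives
$$\sum_{j}\sum_{i<k}\frac{F(F(x_i,y_j,x_k),y_{3-j},x_l)}{(\alpha_i-\beta_j)(\alpha_k-\beta_j)}+\sum_i\frac{F(x_k,F(y_1,x_i,y_2),x_l)}{(\alpha_i-\beta_1)(\alpha_i-\beta_2)}=0,\tag{16}$$
where $\{i,k,l\}=\{1,2,3\}$.

Take distinct numbers $\gamma_1,\gamma_2,\gamma_3$, and put $t_1=\gamma_2-\gamma_3$, $t_2=\gamma_3-\gamma_1$, $t_3=\gamma_1-\gamma_2$. The values $\alpha_i=\gamma_i+\delta t_i$ and $\beta_i=\gamma_i-\delta t_i$ are admissible for small $\delta\ne0$. Multiply (16) by $2\delta t_1t_2t_3$ and let $\delta\to0$. We obtain $t_1X_1+t_2X_2+t_3X_3=0$, where
$$\begin{aligned}
X_1&=F(F(x_1,y_2,x_2),y_1,x_3)-F(x_1,F(y_1,x_2,y_2),x_3),\\
X_2&=F(x_2,F(y_1,x_1,y_2),x_3)-F(F(x_1,y_1,x_2),y_2,x_3),\\
X_3&=F(x_2,y_2,F(x_1,y_1,x_3))-F(x_1,y_1,F(x_2,y_2,x_3)).
\end{aligned}$$
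The only linear relation among the $t_i$ is $t_1+t_2+t_3=0$. Hence $X_2=X_3$, which is identity (2). ∎

### 3.3. Skew-symmetric products and the gauge transformation

Suppose now that $xy=-yx$ and that (ii)–(iv) hold. Define $\Omega$ by (14). The computation in Lemma 3.1 shows that (13) holds in degrees up to three. In degree four it says that $L_x$ commutes with $L_{F(x,x,x)}$. By (iii),
$$L_{F(x,x,x)}\,y=-yF(x,x,x)=2F(x,x,xy)+F(x,xy,x).$$
This operator commutes with $L_x$, because $L_x$ is a derivation that kills $x$. So (13) holds.

The equations $g_x=gL_U$ and $g_t=g\Omega$ are therefore compatible, and $g$ can be taken with values in $\operatorname{Aut}F$. We have
$$\nabla U=U_1,\qquad \nabla^3U=U_3+2UU_2+U(UU_1),\qquad \Omega U=-UU_2-2U(UU_1).$$
By (5), $K+\Omega U=\nabla^3U+6F(U,U,\nabla U)$. Hence $W=gU$ satisfies (1).

To obtain a symmetry, regard $g$ as the formal series defined by $g=1+D^{-1}(gL_U)$. The series $Y=D_tg-g\Omega$ satisfies $DY=YL_U$ and has no constant term, so it vanishes. In the same way $g$ preserves $F$. The denominators in the symbols of $W=gU$, and of the inverse substitution, are products of linear forms $\xi_J$.

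System (1) has a polynomial symmetry of order five [4, Section 2]. Its pull-back is $G_5$, so the denominators of $G_5$ are also products of linear forms. By Lemma 2.2, $G_5^{[2]}$ and $G_5^{[3]}$ are polynomial. If the terms of degree less than $k\ge4$ are polynomial, then so is $\omega_3G_5^{[k]}$. Since $\omega_3$ is an irreducible cubic, $G_5^{[k]}$ is polynomial. This completes the proof of Theorem 2. ∎

## 4. Irreducible systems

Let (3) be irreducible and have a higher symmetry. By (4) and (5), its ideals are the common ideals of the product and of $F$. Put $R(x,y)=F_{x,y}-F_{y,x}$.

For a skew-symmetric product, (5) turns (6) into
$$[L_x,[L_x,L_y]]-3[L_x,L_{xy}]+3L_{x(xy)}=L_{E_xy},\qquad E_xy=2R(x,y)x.\tag{17}$$
Applying both sides to $x$ gives
$$L_x^3=L_xE_x.\tag{18}$$

### 4.1. The trace form

Let $\mathfrak g=V^-\oplus\mathfrak g_0\oplus V^+$ be the Tits–Kantor–Koecher algebra of $F$. Here $V^\pm$ are copies of $V$, and $\mathfrak g_0\subset\operatorname{End}V^+\oplus\operatorname{End}V^-$ is spanned by $\Lambda=(1,-1)$ and the elements $[x^+,y^-]=(F_{x,y},-F_{y,x})$. Its Killing form $\kappa$ satisfies
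$$\kappa(x^+,y^-)=\kappa(\Lambda,[x^+,y^-])=\langle x,y\rangle.$$

Let $Q$ be the kernel of the trace form. Then $Q^\pm=V^\pm\cap\ker\kappa$, so $Q$ is an ideal of $F$. It is invariant under the derivations $L_x$, and it contains $S$ by Lemma 3.3. Thus $QV\subset VQ+S\subset Q$. By irreducibility, $Q=V$ or $Q=0$.

### 4.2. The case of zero trace form

If $Q=V$, then $V^\pm$ lie in the solvable radical $\mathfrak r$ of $\mathfrak g$, by Cartan's criterion. So $V^\pm=[\Lambda,V^\pm]$ lie in the nilpotent ideal $[\mathfrak g,\mathfrak r]$. Hence all sufficiently long monomials in $F$ vanish.

The subspace $F(V,V,V)+S$ is an ideal of the system. Suppose that it equals $V$. By nilpotency, $S$ then generates $V$ under $F$. But $F(S,S,S)=0$ by (4) and Lemma 3.3, so $V=S$. This gives $VV=SV=0$ and hence $S=0$, a contradiction.

Thus $F=0$ and the product is skew-symmetric. We finish as in [4]. By (18), $L_x^3=0$. A finite-dimensional anticommutative complex algebra with this identity is nilpotent, by a theorem of Kuz'min [14]. So the ideal $VV$ is proper and hence zero. Then $B=0$ and $\dim V=1$, which is item 1 of Theorem 3.

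### 4.3. The Jacobi identity

From now on $Q=0$. Then $S=0$, so **the product is skew-symmetric**. The ideal $\ker\kappa$ lies in $\mathfrak g_0$, so it kills $V^\pm$ and is zero. Hence $\mathfrak g$ is semisimple, and $\mathfrak g_0=[V^+,V^-]$.

The involution of $\mathfrak g$ that interchanges $x^+$ and $x^-$ has a reductive fixed subalgebra
$$\mathfrak h=\mathfrak k\oplus\hat V,\qquad \hat x=x^++x^-,\qquad[\hat x,\hat y]=R(x,y),\qquad \kappa(\hat x,\hat y)=2\langle x,y\rangle.$$
Here $\mathfrak k$ is the span of the operators $R(x,y)$. Let $\iota$ be the involution of $\mathfrak h$ equal to $1$ on $\mathfrak k$ and $-1$ on $\hat V$.

A derivation of $F$ extends to a derivation of $\mathfrak g$, which is inner. It follows that $\operatorname{Der}F=\mathfrak k$. In particular $L_x\in\mathfrak k$, so every ideal of $F$ is an ideal of the system. Therefore **$F$ is simple**. A zero product gives item 2 of Theorem 3.

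**Proposition 4.1.** *The product is a Lie bracket.*

*Proof.* The form $\phi(x,y,z)=\langle xy,z\rangle$ is alternating. The $x$ for which $\operatorname{ad}\hat x$ is diagonalizable on $\mathfrak h$ are dense in $V$; this holds for every complex reductive symmetric pair [15]. Fix such an $x$. The operator $E_x=-2(\operatorname{ad}\hat x)^2|_{\hat V}$ is diagonalizable, and it commutes with $L_x$ by (iii).

If $E_xy=0$, then $[\hat x,\hat y]=0$. So for all $z$,
$$\phi(x,y,z)=\langle L_zx,y\rangle=\tfrac12\kappa(L_z,[\hat x,\hat y])=0.$$
Thus $L_x$ vanishes on $\ker E_x$. On the other eigenspaces of $E_x$ it is diagonalizable by (18). Hence $V$ has a basis of common eigenvectors.

Take three of them, with $xy_i=\mu_iy_i$ and $E_xy_i=\lambda_iy_i$, such that $\phi(y_1,y_2,y_3)\ne0$. Put $\nu=\mu_1+\mu_2+\mu_3$. Set $y=y_1$ in (17), apply it to $y_2$ and pair with $y_3$. We get
$$\lambda_1=(\mu_2+\mu_3)^2+3\mu_1(\mu_2+\mu_3)+3\mu_1^2=\nu^2+\nu\mu_1+\mu_1^2.$$
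By (18), $\mu_1^3=\mu_1\lambda_1$, so $\nu\mu_1(\nu+\mu_1)=0$. The same holds for $\mu_2$ and $\mu_3$. If $\nu\ne0$, each $\mu_i$ equals $0$ or $-\nu$, and their sum cannot be $\nu$. Hence $\nu=0$.

So $L_x$ annihilates $\phi$, which means that it is a derivation of the product. By density this holds for all $x$. ∎

### 4.4. The list

Assume that the bracket is nonzero. Put $V'=VV$, and let $Z=(V')^\perp$ be the centre of the Lie algebra $V$. For a Lie bracket, (17) says that $E_xy-x(xy)\in Z$. This is equivalent to
$$C(x,y,z):=2R(x,y)z+(xy)z\in Z.\tag{19}$$
Indeed, $C$ is skew in $x,y$ and has zero cyclic sum. If $C(x,y,x)\in Z$, then $C$ is alternating modulo $Z$, and hence zero modulo $Z$.

The form $\langle C(x,y,z),w\rangle$ is skew in each of the pairs $(x,y)$ and $(z,w)$, and symmetric under their exchange. By (19) it vanishes for $w\in V'$. Therefore $C=0$ whenever one of its arguments lies in $V'$.

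It follows that $\mathfrak h'=[\hat V',\hat V]\oplus\hat V'$ is an ideal of $\mathfrak h$. Since $\hat V'\subset[\mathfrak k,\hat V]$, this ideal lies in $[\mathfrak h,\mathfrak h]$ and is semisimple. For $x\in V'\cap Z$, the element $\hat x$ is central in $\mathfrak h'$, so $x=0$. Hence $V=V'\oplus Z$.

For $x,y\in V'$ we have
$$[L_x,L_y]=L_{xy},\qquad[L_x,\hat y]=\widehat{xy},\qquad[\hat x,\hat y]=-\tfrac12L_{xy}.$$
Choose $c$ with $c^2=-\frac12$. The maps $\pi_\pm(x)=\frac12L_x\pm c\hat x$ are then Lie embeddings of $V'$ with commuting images, and $\mathfrak h'=\pi_+(V')\oplus\pi_-(V')$.

So $V'$ is semisimple, and each of its simple ideals $\mathfrak s$ gives two simple ideals of $\mathfrak h$ that are interchanged by $\iota$. This pair determines $\mathfrak s$, and it determines the bracket on $\mathfrak s$ up to sign. Indeed, $\hat{\mathfrak s}$ is the $(-1)$-eigenspace of $\iota$ in their sum, and $\pi_+(x)$ is the projection of $2c\hat x$ to one of the two.

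We now use the classification of simple complex triple Jordan systems [16]. The pairs $(\mathfrak h,\mathfrak k)$ are the complexified symmetric pairs of the irreducible symmetric R-spaces [16, 17]. By that list, $[\mathfrak h,\mathfrak h]$ is simple or zero unless $F$ is isomorphic to one of the following.

**(a)** $V=\mathfrak{gl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$, with $F(\mathbf x,\mathbf y,\mathbf z)=-\frac12(\mathbf{xyz}+\mathbf{zyx})$. Here $[\mathfrak h,\mathfrak h]$ consists of two copies of the derived matrix Lie algebra, interchanged by $\iota$.

**(b)** $V=\mathbb C^p\oplus\mathbb C^q$, with the standard scalar product, the involution $\overline{u\oplus v}=u\oplus(-v)$, and
$$F(x,y,z)=\tfrac14\big((x,y)z+(z,y)x-(x,\bar z)\bar y\big).\tag{20}$$
Here $\mathfrak h=\mathfrak{so}_{p+1}\oplus\mathfrak{so}_{q+1}$ and $\mathfrak k=\mathfrak{so}_p\oplus\mathfrak{so}_q$.

The systems (b) with $(p,q)=(3,0),(3,1),(3,3)$ are the systems (a) on $\mathfrak{sp}_2$, $\mathfrak{gl}_2$, $\mathfrak{so}_4$ respectively.

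In case (a) the matrix commutator satisfies (iii), and $C=0$. Except for $\mathfrak{so}_4$, there is at most one interchanged pair of ideals. So the bracket is the commutator up to sign, and the sign is removed by $U\mapsto-U$. Formula (5) then gives (7).

In case (b), $\iota$ interchanges two simple ideals only inside a summand $\mathfrak{so}_4$. We may therefore assume that $p=3$ and that the bracket is nonzero on $\mathbb C^3$. Write $x=u\oplus v$, $y=u'\oplus v'$, $z=u''\oplus v''$. From (20),
$$2R(x,y)z=-(u\times u')\times u''\ \oplus\ \big((v',v'')v-(v,v'')v'\big).\tag{21}$$
The bracket $xy=(u\times u')\oplus0$ satisfies (iii), since $\mathfrak{so}_3\subset\mathfrak k$. It satisfies (19) by (21). Hence, up to sign, it is the only possibility when $q\ne3$. For $q=3$ there may also be a cross product on the second summand, which gives (7) on $\mathfrak{so}_4$. Signs are removed by the automorphisms $u\mapsto-u$ and $v\mapsto-v$ of $F$.

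With the bracket $(u\times u')\oplus0$, formulas (5) and (20) give (8). For $q=0$ and $q=1$ this is (7) on $\mathfrak{sp}_2$ and $\mathfrak{gl}_2$.

Conversely, we have checked that the systems in items 3 and 4 satisfy (ii), (iii) and (19), and hence (iv). For items 1 and 2 these conditions are immediate. All of them therefore have higher symmetries, by Theorem 2. Those in items 2–4 are irreducible because $F$ is simple. Theorem 3 is proved. ∎

**Corollary 4.2.** *The finite-dimensional simple complex structures that satisfy the identities of [4], have a nonzero product and are not Lie–Jordan algebras are exactly those of (8). There is one in each dimension $q+3\ge5$.*

*Proof.* In a Lie–Jordan algebra, $R(x,y)z$ is a fixed multiple of $(xy)z$. By (21), for $q\ge2$ the operation $R$ is nonzero on the centre $\mathbb C^q$. The remaining structures with a nonzero product are the Lie–Jordan algebras of item 3. ∎

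Irreducibility is needed for the product to be skew-symmetric. For example, the system $u_t=u_{xxx}$, $v_t=v_{xxx}+3uu_{xx}$ has the symmetries $U_n+G_n^{[2]}$ for all odd $n$. For reducible systems whose product is not skew-symmetric, Theorem 1 reduces the test to order five, but Theorem 2 gives only necessary identities. A complete list of identities in that case remains to be found.
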